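\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Har}{\mathscr{H}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oZ}{\overline{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A short proof of the stability of $L^2$-invariants]
{A short proof of the stability of $L^2$-invariants on stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
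Consider a Galois covering of a compact smoothly stratified pseudo-manifold with a wedge metric. Under a hypothesis on the resolvent, Bei, Piazza and Vertman showed that its $L^2$-Betti numbers and Novikov-Shubin invariants are well defined and are preserved by smooth stratified homotopy equivalences. We give a short proof in which no differential form is pulled back along the equivalence. The resolvent hypothesis is not needed, and the equivalence only has to be continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Historical overview}

Atiyah \cite{Ati} attached $L^2$-Betti numbers to Galois coverings of closed manifolds, and Dodziuk \cite{Dod} proved that they are homotopy invariants. Gromov and Shubin \cite{GS} did the same for the Novikov-Shubin invariants, which describe the spectrum near zero.

Bei, Piazza and Vertman \cite{BPV} carried both results over to pseudo-manifolds with wedge metrics. They obtain the existence of the invariants from Schatten class estimates, under a Hilbert-Schmidt hypothesis on the resolvent \cite[Assumption 3.2]{BPV}. They verify this hypothesis microlocally for isolated cones and for Witt spaces with suitable metrics. For stability they replace the pullback of forms, which is unbounded in $L^2$, by an operator of Hilsum-Skandalis type \cite{HS,ALMP}. It is built on the resolution of the space from the edge exponential map, a Thom form and parallel transport in the Mishchenko bundle.

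\medskip
\emph{We show here that a partition of unity suffices for existence, and that the Poincar\'e lemma on a cone, with textbook sheaf theory, suffices for stability.}

\subsection{Statement of the main results}

Let $\oM$ and $\oN$ be compact smoothly stratified (Thom-Mather) pseudo-manifolds, with iterated wedge metrics on their regular parts $M$ and $N$. Let $\oM_\Gamma$ and $\oN_\Gamma$ be Galois $\Gamma$-coverings. The invariants below are recalled in \S\ref{background}.

\begin{thm}\label{main1}
The $L^2$-Betti numbers $b^*_{(2),\min/\max}(\oM_\Gamma)$ are finite, and the Novikov-Shubin invariants $\alpha_{*,\min/\max}(\oM_\Gamma)$ are well defined.
\end{thm}

Write $c(x)$ for the codimension of the stratum through $x$, and put $c(x,t)=c(x)$ on $\oM\times[0,1]$. We call a continuous map $f$ \emph{stratified} if $c\circ f=c$. A \emph{stratified homotopy equivalence} is a homotopy equivalence for which both maps and both homotopies are stratified. This includes the smooth equivalences of \cite[Definition 5.2]{BPV}.

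For the second theorem the coverings are connected, as in \cite{BPV}. After a choice of base points they give epimorphisms $j_M:\pi_1(\oM)\to\Gamma$ and $j_N:\pi_1(\oN)\to\Gamma$.

\begin{thm}\label{main2}
Let $f:\oM\to\oN$ be a stratified homotopy equivalence such that
\begin{equation}\label{comp}
f_*(\ker j_M)=\ker j_N.
\end{equation}
Then
\[
b^*_{(2),\max}(\oM_\Gamma)=b^*_{(2),\max}(\oN_\Gamma),\qquad
\alpha_{*,\max}(\oM_\Gamma)=\alpha_{*,\max}(\oN_\Gamma).
\]
If $\oM$ and $\oN$ are oriented, the same holds with $\min$ in place of $\max$.
\end{thm}

For universal coverings \eqref{comp} is automatic. Thus these theorems contain Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{BPV}. No result of that paper is used.

The idea behind Theorem \ref{main2} is to replace $L^2$-forms by bounded equivariant operators from one large Hilbert module into $L^2$-forms. These operators form a complex of sheaves of modules over a ring. Any purely algebraic equivalence between the global sections of two such complexes comes from bounded operators. Hence no estimate involving $f$ is required.

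The tools we combine have well-known sources. Treating Hilbert modules as projective objects goes back to Farber \cite{Far} and L\"uck \cite{Lue1}. Sheaves on the base were used to study $L^2$-cohomology of coverings of complex manifolds by Dingoyan \cite{Din}, Eyssidieux \cite{Eys} and Jean \cite{Jea}; these works are the closest to ours in method. Lemma \ref{cone} is a form of Cheeger's cone calculation \cite{Che}. Section \ref{pullback} adapts the uniqueness and pullback arguments of Goresky and MacPherson for the intersection complex \cite{GM1,GM2}. Proposition \ref{count} uses IMS localization, which Shubin \cite{Shu} applied to coverings. Lemma \ref{density} is the Gromov-Shubin argument \cite{GS}, run in graph norms. We prove each of these statements in the form we need.

\subsection{Background and notation}\label{background}

\begin{enumerate}
\item \textbf{Conical charts} (see \cite{ALMP,AC}).
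Each singular point $x$ has arbitrarily small open neighborhoods
\[
U\cong Q\times C(\oZ),\qquad C(\oZ)=\bigl([0,1)_r\times\oZ\bigr)/\bigl(\{0\}\times\oZ\bigr).
\]
Here $Q$ is an open Euclidean box with coordinates $y$, and $\oZ$ is a compact smoothly stratified pseudo-manifold of dimension $c(x)-1$. The metric is quasi-isometric to $dy^2+dr^2+r^2g_Z$, where $g_Z$ is a wedge metric. We have $c=c(x)$ on $\{r=0\}$, and $c<c(x)$ on $U^\circ:=\{r>0\}$.
\smallskip

\item \textbf{Cutoff functions.}
By these we mean real continuous functions on $\oM$ that are smooth on $M$ and have bounded differential. Every open cover of $\oM$ admits a subordinate partition of unity by cutoff functions \cite[Proposition 3.2.2]{You}.
\smallskip

\item \textbf{Minimal and maximal complexes.}
The domain $\dom_{\max}$ consists of the $L^2$-forms whose distributional differential is in $L^2$. The domain $\dom_{\min}$ is the graph closure of the smooth compactly supported forms. In either case we set $D=d+d^*$, and we write $D_\Gamma$ for this operator on the regular part $M_\Gamma$ of the covering $p:\oM_\Gamma\to\oM$.

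We quote one analytic theorem, which involves no covering and is also used in \cite{BPV}: \emph{on a compact smoothly stratified space with a wedge metric, $D^2$ has discrete spectrum with finite multiplicities, for both domains} \cite[Theorem 1.1(i)]{AC}.
\smallskip

\item \textbf{The invariants} (see \cite[Chapters 1 and 2]{Lue2}).
Hilbert modules are Hilbert $\mathscr N\Gamma$-modules, and $\Hom_\Gamma$ denotes continuous equivariant linear maps. If $\Hom_\Gamma(L,L')$ contains an injection, then $\dim_\Gamma L\le\dim_\Gamma L'$.

For either complex on $M_\Gamma$, let $F_k(\lambda)$ be the supremum of $\dim_\Gamma L$ over the closed invariant subspaces $L\subset L^2\Omega^k(M_\Gamma)$ with
\begin{equation}\label{admissible}
L\subset\dom^k\cap(\im d)^\perp,\qquad \|du\|\le\lambda\|u\|\quad\text{for all }u\in L.
\end{equation}
Then $b^k_{(2)}=F_k(0)$. The invariant $\alpha_{k+1}$ is defined when $F_k$ is finite near $0$. It equals $\infty^+$ if $F_k$ is constant near $0$, and otherwise
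\[
\alpha_{k+1}=\liminf_{\lambda\to0^+}\frac{\log\bigl(F_k(\lambda)-F_k(0)\bigr)}{\log\lambda}.
\]
Write $F\sim F'$ if, for some $K>0$, we have $F(\lambda)\le F'(K\lambda)$ and $F'(\lambda)\le F(K\lambda)$ for all small $\lambda\ge0$. Both invariants depend only on the class of $F_k$ under $\sim$. This remains true with $\limsup$ in place of $\liminf$.
\smallskip

\item \textbf{Sheaves} (see \cite[Chapters I and II]{KS}).
We work in the bounded below derived category of sheaves of right modules over a ring $R$. We write $\HH(X,B)$ for the complex of derived global sections and $H^k(X,B)$ for its cohomology. Besides the basic formalism, we use the acyclicity of fine sheaves and homotopy invariance \cite[\S2.7]{KS}: for an interval $J$, the projection $\pi:X\times J\to X$ induces an isomorphism
\begin{equation}\label{interval}
\pi^*:\HH(X,B)\xrightarrow{\ \sim\ }\HH(X\times J,\pi^{-1}B).
\end{equation}
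\end{enumerate}

\section{Reformulating the problem using sheaves of operators}

Fix a Hilbert module $P$, to be chosen in \S\ref{stability}, and let $R=\Hom_\Gamma(P,P)$. We regard $R$ as an abstract ring. It acts on each space $\Hom_\Gamma(P,\cdot)$ from the right.

\begin{lem}\label{yoneda}
Let $C$ and $C'$ be complexes of finite length with bounded equivariant differentials, whose terms are Hilbert submodules of $P$. Suppose that $\Hom_\Gamma(P,C)$ and $\Hom_\Gamma(P,C')$ are isomorphic in the derived category of $R$-modules. Then $C$ and $C'$ are homotopy equivalent through bounded equivariant maps and homotopies.
\end{lem}

\begin{proof}
Each term is $eP$ for a projection $e\in R$, and $\Hom_\Gamma(P,eP)=eR$ is a projective $R$-module. Bounded complexes of projective modules that are isomorphic in the derived category are homotopy equivalent. The identifications
\[
\Hom_R(eR,e'R)=e'Re=\Hom_\Gamma(eP,e'P)
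\]
respect sums and compositions. So the $R$-linear chain maps and homotopies come from bounded equivariant ones.
\end{proof}

\subsection{The sheaf}

For $U\subset\oM$ open, let $W(U)$ be the complex of forms $u$ on $U\cap M$ such that $u$ and its distributional differential satisfy
\[
\|u\|_K^2:=\int_{K\cap M}\bigl(|u|^2+|du|^2\bigr)<\infty
\quad\text{for every compact }K\subset U.
\]
We give it the topology of these seminorms. Define $W_\Gamma(U)$ in the same way, with forms on $p^{-1}(U\cap M)$ and integrals over $p^{-1}(K\cap M)$. Set
\[
\A_M(U):=\Hom_\Gamma\bigl(P,W_\Gamma(U)\bigr).
\]
A compact subset of $\bigcup U_i$ is a finite union of compact subsets of the $U_i$. Hence sections glue, and $\A_M$ is a complex of sheaves of $R$-modules on $\oM$. Cutoff functions act on these sheaves, so they are fine. Consequently
\begin{equation}\label{global}
\HH(U,\A_M)\cong\A_M(U),\qquad
\HH(\oM,\A_M)\cong\Hom_\Gamma\bigl(P,\dom_{\max}(M_\Gamma)\bigr),
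\end{equation}
where $\dom_{\max}(M_\Gamma)$ carries the graph norm.

\subsection{Its local cohomology}

We say that a complex \emph{retracts onto} a subcomplex if there is a continuous operator $G$ of degree $-1$ such that $1-dG-Gd$ is a projection onto that subcomplex. This relation is transitive.

\begin{lem}\label{cone}
If $U\subset M$ is a coordinate box, then $W(U)$ retracts onto the constants. If $U=Q\times C(\oZ)$ is a conical chart at $x$, let $\Har=\bigoplus_j\Har^j$ be the finite-dimensional space of harmonic forms of the maximal complex of $Z$, regarded as forms independent of $(y,r)$. Then $W(U^\circ)$ retracts onto $\Har$, and $W(U)$ retracts onto $\bigoplus_{j<c(x)/2}\Har^j$.
\end{lem}

\begin{proof}
We may use the model metric. Put $n=\dim Z=c(x)-1$. Let $I=[0,1)$ in the case of $U$, and $I=(0,1)$ in the case of $U^\circ$. A form is an orthogonal sum of terms $\omega\wedge a(y,r)$, where $\omega$ is a monomial in the $dy_i$ and $dr$, and $a(y,r)$ is a $j$-form on $Z$. The squared $L^2$-norm of such a term is
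\begin{equation}\label{weight}
\int\|a(y,r)\|^2_{L^2(Z)}\,r^{n-2j}\,dy\,dr.
\end{equation}
We remove the variables in turn. In the first two steps it suffices to find an operator $G$ and a projection $\Pi$, both $L^2$-bounded over all large compact boxes in $Q\times I$, with
\begin{equation}\label{homotopy}
dGu=u-\Pi u-G\,du
\end{equation}
as distributions. This identity then gives the continuity of $G$ on $W$.

\smallskip\noindent\textbf{Step 1) The link.}
Let $\Pi$ be the orthogonal projection of $L^2\Omega^*(Z)$ onto $\Har$. Since the spectrum is discrete, $G=d_Z^*D_Z^{-2}(1-\Pi)$ is bounded, and $d_ZG+Gd_Z=1-\Pi$ on $\dom_{\max}(Z)$. Let $\Pi$, $G$ and $d_Z$ act on the coefficients $a(y,r)$, the last two with the sign $(-1)^{\deg\omega}$. The operator $\Pi$ preserves the weight in \eqref{weight}, and $G$ multiplies it by $r^2\le1$. So both are bounded.

Write $d=d'+d_Z$, and let $u_\varepsilon$ be a mollification of $u$ in $(y,r)$, locally in $Q\times(0,1)$. Both $u_\varepsilon$ and $d_Zu_\varepsilon=(du)_\varepsilon-d'u_\varepsilon$ have coefficients that are smooth functions with values in $L^2\Omega^*(Z)$. Hence the coefficients of $u_\varepsilon$ lie in $\dom_{\max}(Z)$. As $G$ anticommutes with $d'$, \eqref{homotopy} holds for $u_\varepsilon$, and in the limit for $u$. The image of $\Pi$ is
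\[
\bigoplus_jW_{n-2j}(Q\times I)\otimes\Har^j,
\]
where $W_w$ is defined like $W$, using the Euclidean norm on forms and the measure $r^w\,dy\,dr$.

\smallskip\noindent\textbf{Step 2) The box.}
Let $t$ be a coordinate of $Q$, and let $\chi(t)$ be a test function with integral $1$. For $u=u_0+dt\wedge u_1$, with $u_0,u_1$ free of $dt$, put
\[
\Pi u=\int\chi(s)u_0(s)\,ds,\qquad
Gu=\int\chi(s)\int_s^tu_1(\tau)\,d\tau\,ds.
\]
These operators are bounded by the Cauchy-Schwarz inequality. Identity \eqref{homotopy} holds for smooth forms by the fundamental theorem of calculus, and in general by mollification. Repeating this for each coordinate, we retract $W_w(Q\times I)$ onto $W_w(I)$. Without the factor $I$, this proves the assertion about coordinate boxes.

\smallskip\noindent\textbf{Step 3) The radius.}
The complex $W_w(I)$ has two terms. Put $G(v\,dr)=\int_{r_0}^rv(s)\,ds$, where $r_0=0$ if $I=[0,1)$ and $w<0$, and $r_0=1/2$ otherwise. Continuity needs checking only for $I=[0,1)$, near $r=0$. If $0<r\le1/2$, then $r^w\le s^w$ for $s$ between $r_0$ and $r$. Therefore
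\[
r^w\Bigl|\int_{r_0}^r|v(s)|\,ds\Bigr|^2\le\int_0^{1/2}|v(s)|^2s^w\,ds.
\]
Thus $G$ is a continuous right inverse of $d$, and $W_w(I)$ retracts onto the constants it contains. For $I=(0,1)$ it contains $1$. For $I=[0,1)$ it contains $1$ exactly when $w>-1$. With $w=n-2j$, this means $j<c(x)/2$.
\end{proof}

Let $\LL_M$ be the local system on $M$ with stalks $\Hom_\Gamma\bigl(P,\ell^2(p^{-1}(x))\bigr)$.

\begin{prop}\label{local}
The complex $\A_M|_M$ is a resolution of $\LL_M$. If $U$ is an evenly covered conical chart at $x$, then $H^k(U,\A_M)=0$ for $k\ge c(x)/2$, and the restriction $H^k(U,\A_M)\to H^k(U^\circ,\A_M)$ is bijective for $k<c(x)/2$.
\end{prop}

\begin{proof}
Let $V$ be $U$, $U^\circ$ or a coordinate box in $M$. Then $W_\Gamma(V)$ consists of the families $(u_\gamma)_{\gamma\in\Gamma}$ in $W(V)$ with $\sum_\gamma\|u_\gamma\|_K^2<\infty$ for all $K$. The operator $G$ of Lemma \ref{cone} satisfies estimates $\|Gu\|_K\le \mathrm{const}\cdot\|u\|_{K'}$. Applied on each sheet, it therefore gives a continuous equivariant operator on $W_\Gamma(V)$. Composition with this operator is an $R$-linear homotopy on $\A_M(V)$. It shows that the inclusion
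\[
E\otimes\Hom_\Gamma(P,\ell^2\Gamma)\subset\A_M(V)
\]
is a homotopy equivalence, where $E$ is the finite-dimensional space onto which $W(V)$ retracts. These inclusions commute with restriction from $U$ to $U^\circ$. All assertions now follow from Lemma \ref{cone} and \eqref{global}.
\end{proof}

\section{Existence of the $L^2$-invariants}

This section is independent of the previous one and applies to both domains. Let $\nu(\mu)<\infty$ be the number of eigenvalues of $D^2$ on $M$ in $[0,\mu]$, counted with multiplicity. Normalizing a partition of unity, choose cutoff functions $\phi_1,\dots,\phi_q$, supported in evenly covered open sets, with $\sum\phi_i^2=1$. Put $\kappa=\sup\sum|d\phi_i|^2$.

\begin{prop}\label{count}
Let $L\subset L^2\Omega^*(M_\Gamma)$ be a closed invariant subspace, contained in the domain of $D_\Gamma$, on which $\|D_\Gamma u\|\le\lambda\|u\|$. Then
$\dim_\Gamma L\le q\,\nu(\lambda^2+\kappa)$.
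\end{prop}

\begin{proof}
Trivialize the covering near the support of each $\phi_i$. Extension by zero gives an equivariant isometry
\[
J:L^2\Omega^*(M_\Gamma)\to L^2\Omega^*(M)\otimes(\ell^2\Gamma)^q,\qquad
Ju=(\phi_1u,\dots,\phi_qu).
\]
On each sheet, multiplication by $\phi_i$ respects the minimal and maximal domains of $d$ and of its formal adjoint $\delta$. For maximal domains this is the Leibniz rule. For minimal domains, multiply an approximating sequence by $\phi_i$. Since $d_{\min/\max}^*=\delta_{\max/\min}$, each component of $Ju$ lies in the domain of $D$ when $u\in L$.

The commutator $[D_\Gamma,\phi_i]$ is Clifford multiplication by $d\phi_i$, and $\sum\phi_i\,d\phi_i=0$. The cross terms therefore cancel, and for $u\in L$
\[
\|(D\otimes1)Ju\|^2=\|D_\Gamma u\|^2+\int_{M_\Gamma}\sum_i|d\phi_i|^2|u|^2
\le(\lambda^2+\kappa)\|Ju\|^2.
\]
Let $\Pi$ be the spectral projection of $D^2$ for $[0,\lambda^2+\kappa]$. No nonzero vector in the kernel of $\Pi\otimes1$ satisfies this inequality. So $(\Pi\otimes1)J$ maps $L$ injectively into $\im\Pi\otimes(\ell^2\Gamma)^q$, whose $\Gamma$-dimension is $q\,\nu(\lambda^2+\kappa)$.
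\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $L$ satisfies \eqref{admissible}, then $d^*=0$ on $L$, so $D_\Gamma=d$ there. Hence $F_k(\lambda)\le q\,\nu(\lambda^2+\kappa)<\infty$ for every $\lambda\ge0$.
\end{proof}

\section{A sheaf-theoretic replacement of the pullback}\label{pullback}

\subsection{Topological preliminaries}

Let $X$ be $\oM$ or $\oM\times[0,1]$. The sets $X_l=\{c\le l\}$ are open, and $X_0$ is the regular part. Consider the following conditions on complexes of sheaves $A$ and $B$, imposed at every $x$ with $l:=c(x)>0$.
\begin{itemize}
\item[(V)] The stalk $A_x$ has no cohomology in degrees $k\ge l/2$.
\item[(E)] For a basis of open neighborhoods $U$ of $x$, the map $H^k(U,B)\to H^k(U\cap X_{l-1},B)$ is injective for all $k$ and surjective for $k<l/2$.
\end{itemize}
By Proposition \ref{local}, $\A_M$ satisfies both. Condition (V) is preserved by inverse image under stratified maps, since $(f^{-1}A)_x=A_{f(x)}$.

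\begin{lem}\label{extension}
If $A$ satisfies \textup{(V)} and $B$ satisfies \textup{(E)}, then every morphism $A|_{X_0}\to B|_{X_0}$ in the derived category extends uniquely to $X$.
\end{lem}

\begin{proof}
It suffices to extend from $X_{l-1}$ to $X_l$. Work on $X_l$. Let $j$ be the inclusion of $X_{l-1}$, and let $i$ be the inclusion of its closed complement. Let $T$ be the cone of $B\to Rj_*j^{-1}B$. It is acyclic on $X_{l-1}$, so $T\cong i_*i^{-1}T$. By (E), the cohomology of $i^{-1}T$ lies in degrees $\ge l/2$. By (V), that of $i^{-1}A$ lies in degrees $<l/2$. Hence
\[
\Hom(A,T[e])=\Hom(i^{-1}A,i^{-1}T[e])=0\qquad\text{for }e=0,-1.
\]
The long exact sequence gives $\Hom(A,B)\cong\Hom(A,Rj_*j^{-1}B)=\Hom(j^{-1}A,j^{-1}B)$.
\end{proof}

\subsection{Construction}

A \emph{lifted map} is a stratified map $f:\oM\to\oN$ together with an equivariant lift $f_\Gamma:\oM_\Gamma\to\oN_\Gamma$. The lift is bijective on fibres. It thus identifies $\oM_\Gamma$ with the pullback of $\oN_\Gamma$, and $\LL_M$ with $f^{-1}\LL_N$. By Proposition \ref{local} and Lemma \ref{extension}, the last identification extends to a unique morphism
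\[
f^\sharp:f^{-1}\A_N\to\A_M.
\]
In the derived category of $R$-modules we define
\[
f^*:\HH(\oN,\A_N)\longrightarrow\HH(\oM,f^{-1}\A_N)\xrightarrow{\ f^\sharp\ }\HH(\oM,\A_M).
\]
Uniqueness gives $\mathrm{id}^\sharp=1$ and $(fh)^\sharp=h^\sharp\circ h^{-1}(f^\sharp)$, because these identities hold on the regular part. Hence $\mathrm{id}^*=1$ and $(fh)^*=h^*f^*$.

\subsection{Homotopic maps}

\begin{prop}\label{homotopic}
Let $\Phi:\oM\times[0,1]\to\oN$ be a stratified homotopy with an equivariant lift, and let $f_0,f_1$ be the lifted maps at its ends. Then $f_0^*=f_1^*$.
\end{prop}

\begin{proof}
Let $\pi:\oM\times[0,1]\to\oM$ be the projection and $i_t(x)=(x,t)$. By \eqref{interval}, applied to $U\times J$ and $U^\circ\times J$, the complex $\pi^{-1}\A_M$ satisfies (E). As above we obtain $\Phi^\sharp:\Phi^{-1}\A_N\to\pi^{-1}\A_M$ and
\[
\Phi^*:\HH(\oN,\A_N)\to\HH(\oM\times[0,1],\pi^{-1}\A_M).
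\]
Uniqueness gives $i_t^{-1}(\Phi^\sharp)=f_t^\sharp$, so $f_t^*=i_t^*\Phi^*$. Finally, $i_t^*$ is the inverse of the isomorphism $\pi^*$ in \eqref{interval}, and so does not depend on $t$.
\end{proof}

\begin{cor}\label{iso}
If a lifted map $f$ is a stratified homotopy equivalence, then $f^*$ is an isomorphism.
\end{cor}

\begin{proof}
Let $h$ be a stratified homotopy inverse. Lift the homotopy from $\mathrm{id}_{\oN}$ to $fh$, starting at the identity of $\oN_\Gamma$. The lift is equivariant by uniqueness of path lifting. Since $\oM_\Gamma$ is the pullback of $\oN_\Gamma$, its end factors as $f_\Gamma h_\Gamma$ for an equivariant lift $h_\Gamma$ of $h$. Proposition \ref{homotopic} gives $h^*f^*=1$. The same argument, applied to the lifted map $h$, shows that $h^*$ also has a left inverse. So $h^*$ is invertible, and hence so is $f^*$.
\end{proof}

\section{Stability of the $L^2$-invariants}\label{stability}

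Put $C=\dom_{\max}(M_\Gamma)$ and $C'=\dom_{\max}(N_\Gamma)$. With the graph inner products these are complexes of Hilbert modules with bounded differentials. Let $F_k$ and $F'_k$ be the functions defined by \eqref{admissible}. The symbol $\|\cdot\|$ still denotes the $L^2$-norm.

\begin{lem}\label{density}
If $C$ and $C'$ are homotopy equivalent through equivariant maps and homotopies that are bounded in the graph norms, then $F_k\sim F_k'$ for all $k$.
\end{lem}

\begin{proof}
Let $a:C\to C'$ and $b:C'\to C$ be the chain maps, with $1-ba=dT+Td$. Let $K$ bound $a$, $b$ and $T$ for the norms $\|u\|+\|du\|$. Take $L$ as in \eqref{admissible}. For $u\in L$, let $v$ be the $L^2$-orthogonal projection of $au$ onto $(\im d)^\perp$. Then $au-v\in\overline{\im d}\subset\ker d$. Hence $v\in C'$, $dv=a\,du$, and
\[
\|v\|\le K(1+\lambda)\|u\|,\qquad \|dv\|\le K\lambda\|u\|.
\]
The graph norm and the $L^2$-norm agree on $\ker d$, so $b$ maps $\overline{\im d}$ into $\overline{\im d}$. Therefore
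\[
u-bv-T\,du=b(au-v)+dTu\in\overline{\im d}.
\]
Since $u\perp\im d$, we get
\[
\|u\|\le\|bv\|+\|T\,du\|\le K\|v\|+(K^2+K)\lambda\|u\|.
\]
If $(K^2+K)\lambda\le1/2$, then $\|u\|\le2K\|v\|$ and $\|dv\|\le2K^2\lambda\|v\|$. So $u\mapsto v$ is an equivariant isomorphism of $L$ onto a closed subspace that satisfies \eqref{admissible} with $2K^2\lambda$ in place of $\lambda$. Thus $F_k(\lambda)\le F'_k(2K^2\lambda)$ for all small $\lambda\ge0$. Now exchange $C$ and $C'$.
\end{proof}

\subsection{Proof of stability}

\begin{proof}[Proof of Theorem \ref{main2}]
\textbf{Step 1) The lift.}
By \eqref{comp}, $j_Nf_*=\theta j_M$ for an automorphism $\theta$ of $\Gamma$. Relabel the deck transformations of $\oN_\Gamma$ by $\theta$. This does not change the invariants, since the $\Gamma$-dimension of a closed invariant subspace is the trace of its projection compressed to a fundamental domain. Now $j_Nf_*=j_M$, so $f$ has an equivariant lift.

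\smallskip\noindent\textbf{Step 2) The maximal complex.}
Choose $P=\bigoplus_k(C^k\oplus C'^k)$. By Corollary \ref{iso} and \eqref{global}, the complexes $\Hom_\Gamma(P,C)$ and $\Hom_\Gamma(P,C')$ are isomorphic in the derived category of $R$-modules. Lemmas \ref{yoneda} and \ref{density} give $F_k\sim F_k'$ for all $k$. Hence the maximal invariants agree.

\smallskip\noindent\textbf{Step 3) The minimal complex.}
The maps and homotopies preserve both the regular and the singular parts, so $f$ restricts to a proper homotopy equivalence $M\to N$. The dimension of a manifold is the top degree of its compactly supported cohomology mod $2$. Hence $M$ and $N$ have the same dimension $m$.

In the oriented case $d_{\min}^*=\pm*d_{\max}*$. This gives $b^k_{(2),\min}=b^{m-k}_{(2),\max}$. Moreover, $F_k(\lambda)-F_k(0)$ is the $\Gamma$-dimension of the spectral subspace of $|d_k|$ for $(0,\lambda]$, see \cite[\S2.1]{Lue2}. By polar decomposition we may replace $|d_k|$ by $|d_k^*|$, and the Hodge star conjugates $|d_{k,\min}^*|$ to $|d_{m-k-1,\max}|$. Thus on both coverings
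\[
F_{k,\min}(\lambda)-F_{k,\min}(0)=F_{m-k-1,\max}(\lambda)-F_{m-k-1,\max}(0),
\]
all terms being finite by Proposition \ref{count}. So $\alpha_{k+1,\min}=\alpha_{m-k,\max}$, and Step 2 completes the proof.
\end{proof}

\begin{thebibliography}{ALMP}

\bibitem[ALMP]{ALMP} P. Albin, E. Leichtnam, R. Mazzeo, P. Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).

\bibitem[AC]{AC} J. A. \'Alvarez L\'opez, M. Calaza, \emph{Witten's perturbation on strata}, Asian J. Math. 21 (2017); arXiv:1205.0348.

\bibitem[Ati]{Ati} M. F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque 32--33 (1976).

\bibitem[BPV]{BPV} F. Bei, P. Piazza, B. Vertman, \emph{Stability of $L^2$-invariants on stratified spaces}, arXiv:2310.05721.

\bibitem[Che]{Che} J. Cheeger, \emph{On the Hodge theory of Riemannian pseudomanifolds}, Proc. Sympos. Pure Math. 36 (1980).

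\bibitem[Din]{Din} P. Dingoyan, \emph{Some mixed Hodge structure on $l^2$-cohomology of covering of K\"ahler manifolds}, arXiv:1006.2784.

\bibitem[Dod]{Dod} J. Dodziuk, \emph{De Rham-Hodge theory for $L^2$-cohomology of infinite coverings}, Topology 16 (1977).

\bibitem[Eys]{Eys} P. Eyssidieux, \emph{Towards a $L_2$ cohomology theory for Hodge modules on infinite covering spaces: $L_2$ constructible cohomology and $L_2$ de Rham cohomology for coherent $\mathcal D$-modules}, arXiv:2203.06950.

\bibitem[Far]{Far} M. Farber, \emph{Homological algebra of Novikov-Shubin invariants and Morse inequalities}, Geom. Funct. Anal. 6 (1996).

\bibitem[GM1]{GM1} M. Goresky, R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).

\bibitem[GM2]{GM2} M. Goresky, R. MacPherson, \emph{Lefschetz fixed point theorem for intersection homology}, Comment. Math. Helv. 60 (1985).

\bibitem[GS]{GS} M. Gromov, M. A. Shubin, \emph{Von Neumann spectra near zero}, Geom. Funct. Anal. 1 (1991).

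\bibitem[HS]{HS} M. Hilsum, G. Skandalis, \emph{Invariance par homotopie de la signature \`a coefficients dans un fibr\'e presque plat}, J. Reine Angew. Math. 423 (1992).

\bibitem[Jea]{Jea} B. Jean, \emph{$L^2$-cohomology of a variation of Hodge structure for an infinite covering of an open curve ramified at infinity}, arXiv:2211.11605.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[L\"u1]{Lue1} W. L\"uck, \emph{Hilbert modules and modules over finite von Neumann algebras and applications to $L^2$-invariants}, Math. Ann. 309 (1997).

\bibitem[L\"u2]{Lue2} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem[Shu]{Shu} M. A. Shubin, \emph{Semiclassical asymptotics on covering manifolds and Morse inequalities}, Geom. Funct. Anal. 6 (1996).

\bibitem[You]{You} B. Youssin, \emph{$L^p$ cohomology of cones and horns}, J. Differential Geom. 39 (1994).

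\end{thebibliography}

\end{document}
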